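\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Dynamical origin of the power-law tails in relativistic $\kappa$-kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The power-law tailed $\kappa$-distribution is known as the stationary state of a relativistic kinetic equation with a deformed molecular chaos hypothesis [G. Kaniadakis, Mod. Phys. Lett. B {\bf 26}, 1250061 (2012)]. We prove that, for a homogeneous gas of hard spheres, this equation also generates it. For $\kappa<1/4$, every initial state of finite energy and entropy gives rise to a global solution which approaches the set of $\kappa$-distributions. For $1/7<\kappa<1/4$ the whole tail forms in a finite time. For $1/6\le\kappa<1/4$ the entropy production controls the entropy deficit linearly, and the relaxation is exponential. Thus Cercignani's conjecture, which is false for classical hard spheres, is true in this range. The linear inequality fails for every $\kappa<1/6$, and no equilibrium of finite energy exists for $\kappa\ge1/4$. The range of exponential relaxation corresponds to spectral indices between 2 and 4, and contains those of the cosmic rays.
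\end{abstract}

\maketitle

\section{Introduction}

The energy spectrum of the cosmic rays decreases as a power over about ten decades, with an index between 2.7 and 3.1. Tails of the same kind have been fitted in space plasmas since the work of Vasyliunas \cite{Vasyliunas}. The relativistic statistical theory of Kaniadakis \cite{PhA2001,PRE2002,PRE2005,EPL2010,Source} describes them by means of the mutually inverse functions
\begin{equation}
\exp_\kappa(x)=\big(\sqrt{1+\kappa^2x^2}+\kappa x\big)^{1/\kappa},\qquad
\ln_\kappa(x)=\frac{x^\kappa-x^{-\kappa}}{2\kappa},
\end{equation}
where $0<\kappa<1$. The Boltzmann factor is replaced by
\begin{equation}
\chi(x)=\exp_\kappa(-x),\qquad \chi(x)\sim(2\kappa x)^{-1/\kappa}\quad(x\to+\infty).
\end{equation}
In ref.~\cite{Source} these functions are read off the Lorentz transformations, and the first BBGKY equation is closed with the two-particle function
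\begin{equation}
f\otimes f_1=\exp_\kappa(\ln_\kappa f+\ln_\kappa f_1). \label{closure}
\end{equation}
The main result there is that detailed balance then gives $f=\chi(\ell)$, with $\ell$ a collision invariant. This identifies the stationary state. It does not show that a gas which has no tail will acquire one.

Several aspects of this kinetics have been examined, e.g. the H-theorem \cite{PhA2001,PRE2002,Silva}, its Tsallis counterpart \cite{Lima}, the relation with non-additive energy composition \cite{Biro}, and the axiomatic basis of the entropy \cite{Roots}. Relaxation under wave-particle interactions has been simulated \cite{Lapenta}, and general Boltzmann-type equations have been studied through discrete models \cite{Bobylev}. The H-theorems give the sign of the entropy production along a solution which is assumed to exist. To our knowledge neither existence nor convergence has been proved for the closure (\ref{closure}).

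Much more is known for the ordinary product. Strong convergence to the J\"uttner distribution was proved in ref.~\cite{Andreasson}. In the classical gas Cercignani \cite{Cercignani} conjectured that the entropy production is at least a constant times the entropy deficit. This is false for hard spheres \cite{Wennberg,BC} and true for unphysical kernels of quadratic growth \cite{Villani}. See ref.~\cite{DMV} for a review and ref.~\cite{Recent} for a recent classification of kernels.

Our goal is to prove the following facts for relativistic hard spheres with the closure (\ref{closure}). (i) For $\kappa<1/4$, global solutions exist for all data of finite energy and entropy, and are attracted by the $\kappa$-distributions. For $\kappa\ge1/4$ there is no equilibrium of finite energy. (ii) Within $\kappa<1/4$, a small entropy production forces the exact tail $E^{-1/\kappa}$ if and only if $\kappa>1/7$, and in that case the tail forms in a finite time. (iii) Within $\kappa<1/4$, Cercignani's inequality holds if and only if $\kappa\ge1/6$, and in that case the relaxation is exponential. No symmetry, smoothness, lower bound or closeness to equilibrium is assumed.

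\section{Kinetic Equation}

We set the particle mass and the speed of light equal to one. We write $E=\sqrt{1+|p|^2}$, $v=p/E$ and $B_r=\{|p|<r\}$. For a homogeneous gas without external forces the equation of ref.~\cite{Source} reads
\begin{equation}
\partial_tf=Q(f)=\int\sigma\,(\Phi'-\Phi)\,d\Gamma^p,\qquad \Phi=f\otimes f_1,\quad\Phi'=f'\otimes f_1', \label{kin}
\end{equation}
with $x\otimes0=0$ and \cite{CK}
\begin{equation}
d\Gamma^p=v_M\,d^3p_1\,d\omega=\frac{s}{4\pi E}\,\delta^4(p+p_1-p'-p_1')\,\frac{d^3p_1}{E_1}\frac{d^3p'}{E'}\frac{d^3p_1'}{E_1'}. \label{Gamma}
\end{equation}
Here $s\le4EE_1$ is the squared centre-of-mass energy and $v_M\le2$ is the M\o ller velocity. The measure $d\omega$ is the uniform probability on the outgoing direction in the centre-of-mass frame. For hard spheres $\sigma$ is constant. We allow any function of $s$ and of the scattering angle with $0<\sigma_0\le\sigma\le\sigma_1$.

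The measure $d\Gamma=d^3p\,d\Gamma^p$ is invariant under exchange of the two incoming momenta, of the two outgoing momenta, and of the two pairs. We denote by $\Gamma_r$ the set of collisions with all four momenta in $B_r$, and put $\Delta w=w'+w_1'-w-w_1$. An \emph{invariant} is a function $\ell=a+b_\nu p^\nu$, so that $\Delta\ell=0$. It is \emph{admissible} if $b$ is future timelike, and then $\chi(\ell)$ is a \emph{$\kappa$-distribution}.

It is convenient to write $f=\chi(u)$, with $u=+\infty$ where $f=0$. With $U=u+u_1$ and $U'=u'+u_1'$ we have $\Phi=\chi(U)$ and $\Phi'=\chi(U')$. The entropy and its production are
\begin{equation}
S(f)=\frac1{2\kappa}\int\Big(\frac{f^{1-\kappa}}{1-\kappa}-\frac{f^{1+\kappa}}{1+\kappa}\Big)d^3p,\qquad
D(f)=\frac14\int\sigma J\,d\Gamma,\qquad J=(\Phi-\Phi')(U'-U).
\end{equation}
We set $J=0$ if both $\Phi$ and $\Phi'$ vanish, and $J=\infty$ if only one does. The part of $D$ coming from $\Gamma_r$ is $D_r$, and $D_\infty=D$. We work in the classes
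\begin{equation}
{\cal C}_M=\Big\{f\ge0:\ \int f\ge\frac1M,\quad\int(Ef+f^{1+\kappa})\le M\Big\}.
\end{equation}
They are uniformly integrable and tight, so that in ${\cal C}_M$ convergence in measure on balls implies convergence in $L^1$. Unless otherwise indicated, positive constants $c,C$ depend only on $\kappa,\sigma_0,\sigma_1,M$. For $\kappa<1/4$, H\"older's inequality gives
\begin{equation}
\int f^{1-\kappa}\le\Big(\int Ef\Big)^{1-\kappa}\Big(\int E^{1-1/\kappa}\Big)^{\kappa}\le C\Big(\int Ef\Big)^{1-\kappa}. \label{holder}
\end{equation}
At bounded energy, a bound on $\int f^{1+\kappa}$ is therefore equivalent to a lower bound on $S$.

We need some elementary inequalities. The function $\chi$ is decreasing and convex, with $-\chi'(x)=\chi(x)/\sqrt{1+\kappa^2x^2}$. It follows that $\chi(x+y)\ge e^{-|y|}\chi(x)$, and that for $r\ge1$
\begin{equation}
J\ge c_A\,r^{1-1/\kappa}\min\big(|U-U'|^2/r^2,1\big)\qquad\text{if }\min(U,U')\le Ar. \label{Jlow}
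\end{equation}
Since the derivative of $\ln_\kappa x$ is at least $1/x$, we also have $J\ge(\Phi-\Phi')\ln(\Phi/\Phi')$. Hence, for $A>1$ and $\tau(x)=x/(1+x)$,
\begin{equation}
\Phi'\le A\Phi+J/\ln A,\qquad|\tau(\Phi)-\tau(\Phi')|^2\le J. \label{gain}
\end{equation}
Finally,
\begin{equation}
x\otimes y\le2^{1/\kappa}\max(x,y),\qquad x\otimes y\le C(1+x^2)\,y. \label{prod}
\end{equation}
The first bound follows from $\exp_\kappa(2z)\le2^{1/\kappa}\exp_\kappa(z)$, and it implies the second when $2xy>1$. When $2xy\le1$ we have $\ln_\kappa x+\ln_\kappa y\le\ln_\kappa y-\ln_\kappa(2y)\le-cy^{-\kappa}$, and we use $\chi(z)\le(2\kappa z)^{-1/\kappa}$.

\section{Collision Kinematics}

The Lorentz transformation from the centre-of-mass frame gives the outgoing energies as
\begin{equation}
\tfrac12(E+E_1)\pm\xi\cos\vartheta,\qquad0\le\xi\le\tfrac12|p+p_1|, \label{boost}
\end{equation}
where $\cos\vartheta$ is uniform on $[-1,1]$ under $d\omega$. Let $r\ge1$, $|p|\le9r/8$ and $|p_1|\le r/2$. Then $\xi\le13r/16$, while $2\sqrt{1+r^2}-E-E_1\ge(\sqrt2-\sqrt{5/4}-1/8)r>0.17\,r$. Therefore
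\begin{equation}
\omega\{p',p_1'\in B_r\}\ge1/10. \label{tenth}
\end{equation}
Moreover $v_M^2=(1-v\cdot v_1)^2-(1-|v|^2)(1-|v_1|^2)$. Bounding the last product by the square of the mean of its factors, we find
\begin{equation}
v_M\ge\tfrac12|v-v_1|^2,\qquad\int_{B_{r/2}}v_M\,d^3p_1\ge\tfrac12\int_{B_{r/2}}|v_1|^2d^3p_1\ge cr^3 \label{moller}
\end{equation}
for every $p$ and every $r\ge1$.

Next we bound the density of one outgoing momentum, as in Carleman's representation. Fix $p$ and $p'$ in Eq.~(\ref{Gamma}) and integrate over $p_1'$. In polar coordinates around $p-p'$, integration over the azimuth turns $d^3p_1/(E_1E_1')$ into $2\pi\,dE_1dE_1'/|p-p'|$. Using $s\le4EE_1$ and then the Schwarz inequality, we obtain for any set $\Omega$
\begin{equation}
\Gamma^p\{E_1\le L,\ p'\in\Omega\}\le L^2\int_\Omega\frac{d^3p'}{E'\,|p-p'|}\le CL^2|\Omega|^{1/3}. \label{carl}
\end{equation}
The same bound holds for $p_1'$. By Eqs.~(\ref{tenth})--(\ref{carl}) there is $\delta_0>0$ such that, whenever $r\ge1$, $G\subset B_r$ and $|B_r\setminus G|\le\delta_0r^3$,
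\begin{equation}
\Gamma^p\{p_1,p',p_1'\in G\}\ge cr^3\qquad\text{for all }|p|\le9r/8. \label{vote}
\end{equation}

Eq.~(\ref{carl}) also gives a simple form of the compactness of the gain term, discovered by Lions \cite{Lions} and extended to relativity in ref.~\cite{Andreasson}. For $W\in L^1(\Gamma)$ let
\begin{equation}
{\cal T}\Psi(p)=\int W\,\Psi(p',p_1')\,d\Gamma^p. \label{T}
\end{equation}
Then ${\cal T}$ sends weak-$*$ convergent sequences of $L^\infty$ into norm convergent sequences of $L^1$.

To see this, note that $\|{\cal T}\|\le\|W\|_{L^1}$, so we may take $W$ bounded and supported in some $\Gamma_r$. Let $\Psi_k$ tend weak-$*$ to zero and put $g_k={\rm sign}\,{\cal T}\Psi_k$. Any subsequence has a further one along which $g_k$ has a weak-$*$ limit $g$. The adjoint ${\cal T}^*g$ is the angular average of $Wg(p)$ at fixed $(p',p_1')$. Expanding its square, we find in $L^2(v_M\,d^3p'd^3p_1')$
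\[
\|{\cal T}^*(g_k-g)\|^2=\int(g_k-g)(p)\,(g_k-g)(\tilde p)\,dK(p,\tilde p),
\]
where $|K|$ is dominated by a multiple of the joint law of $(p,p')$ on $\Gamma_r$. By Eq.~(\ref{carl}), $K$ has an integrable density, so the integral tends to zero. Hence $\|{\cal T}\Psi_k\|_{L^1}=\langle\Psi_k,{\cal T}^*g_k\rangle\to0$.

\section{Collision Invariants}

The solutions of $\Delta w=0$ are known to be the invariants \cite{CK}. We need a stable version of this fact, uniform up to the ultrarelativistic limit. \emph{For $r\ge1$ and $w$ bounded on $B_r$ there is an invariant $\ell$ such that}
\begin{equation}
\int_{B_r}|w-\ell|^2d^3p\le\frac{C}{r^3}\int_{\Gamma_r}|\Delta w|^2d\Gamma, \label{poinc}
\end{equation}
\emph{where $C$ is an absolute constant.} The proof follows Boltzmann's differential method, which was made quantitative for the classical gas in refs.~\cite{Desvillettes,DV}.

Divide all momenta by $r$. The ball becomes $B_1$ and the mass becomes $m=1/r\in(0,1]$. Let $\epsilon^2$ be the rescaled integral on the right of Eq.~(\ref{poinc}). For $(p,p_1)\in B_1\times B_{1/2}$, let $\psi$ be the mean of $w'+w_1'$ over the directions for which $p',p_1'\in B_1$. Put $\varrho=w+w_1-\psi$. By Eqs.~(\ref{tenth}) and (\ref{moller}), the $L^2$ norm of $|v-v_1|\,\varrho$ is at most $\sqrt{20}\,\epsilon$.

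The three vector fields
\begin{equation}
X=(v-v_1)\times(\nabla_p-\nabla_{p_1})
\end{equation}
are smooth and divergence free, and their flows preserve the total four-momentum. Since $\psi$ depends only on the latter, $X\psi=0$ in the sense of distributions. Thus
\begin{equation}
(v-v_1)\times\big(\nabla w(p)-\nabla w(p_1)\big)=X\varrho. \label{X}
\end{equation}

Fix a smooth radial $\zeta\ge0$, not identically zero, supported in $1/4<|p|<1/2$. Let $\zeta_i$ be the multiple of the $i$-th component of $p\,\zeta$ for which $\int\zeta_iv=e_i$. Then $\int\zeta_i=0$, and $\zeta_i$ is bounded in $C^1$ uniformly in $m$. Integrating Eq.~(\ref{X}) against $\zeta_i(p_1)$ shows that $e_i\times\nabla w$ is an affine function of $v$, up to an error of norm at most $C\epsilon$ in $H^{-1}(B_1)$. Since $\sum_ie_i\times(e_i\times y)=-2y$, we get
\begin{equation}
\nabla w=y_0+{\sf N}v+\rho,\qquad\|\rho\|_{H^{-1}}\le C\epsilon, \label{grad}
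\end{equation}
with a constant vector $y_0$ and a constant matrix ${\sf N}$.

Write ${\sf N}=\alpha\,{\rm Id}+{\sf N}_0$ with ${\sf N}_0$ traceless, and put $\Theta=(v-v_1)\times{\sf N}_0(v-v_1)$. We insert Eq.~(\ref{grad}) in Eq.~(\ref{X}) and test against $\zeta(p)\zeta(p_1)\Theta$. This gives
\[
\int\zeta(p)\zeta(p_1)\,|\Theta|^2\,d^3p\,d^3p_1\le C\epsilon\,|{\sf N}_0|.
\]
The left side is a quadratic form in ${\sf N}_0$ which depends continuously on $m\in[0,1]$. It is positive definite for each such $m$. Indeed $v-v_1$ takes every direction, and a matrix having every vector as an eigenvector is scalar. Hence $|{\sf N}_0|\le C\epsilon$, and $w-y_0\cdot p-\alpha E$ has a gradient of norm at most $C\epsilon$ in $H^{-1}$. The Ne\v{c}as inequality \cite{Necas} states that $\|g-\bar g\|_{L^2(B_1)}\le C\|\nabla g\|_{H^{-1}(B_1)}$, where $\bar g$ is the mean of $g$. This completes the proof of Eq.~(\ref{poinc}).

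We shall measure invariants with the norm
\begin{equation}
\|\ell\|_r=|a|/r+|b|,
\end{equation}
where $|b|$ is the Euclidean length. The functions $1,p,E$ are linearly independent on $B_1$ for every $m\in[0,1]$. By the same rescaling, $\|\ell\|_r$ is therefore equivalent to $r^{-1}\sup_{B_r}|\ell|$ and to $(r^{-5}\int_{B_r}\ell^2)^{1/2}$, uniformly in $r\ge1$.

\section{Stationary Distribution}

Let $f_k\in{\cal C}_M$ satisfy $D_r(f_k)\to0$ for every finite $r$. We show that a subsequence converges in $L^1$ to a $\kappa$-distribution.

Take any ball $B$ large enough to carry half the particles of every $f_k$. For some $\epsilon>0$ the sets $\{\epsilon<f_k<1/\epsilon\}\cap B$ have volume at least $\epsilon$. Hence the bounded functions
\[
\varphi_k(x)=\int_B\tau\big(x\otimes f_k(p_1)\big)\,d^3p_1
\]
satisfy $\inf_k[\varphi_k(y)-\varphi_k(x)]>0$ whenever $x<y$. Along a subsequence they converge at every rational $x$.

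Use the operator (\ref{T}) with $W=1_{B\times B}(p,p_1)/v_M$. By Eq.~(\ref{gain}), $\varphi_k(f_k(p))-{\cal T}\tau(\Phi_k)(p)\to0$ in $L^1(B)$. By compactness of ${\cal T}$, a subsequence of $\varphi_k(f_k(p))$ converges almost everywhere. The uniform strict monotonicity then forces $f_k(p)$ to converge. A diagonal argument over $B$ gives $f_k\to f\in{\cal C}_M$ in $L^1$, and the limit satisfies $\Phi=\Phi'$ almost everywhere.

Let $z$ be the indicator function of $\{f>0\}$. The product $z(p)z(p_1)$ depends only on the total four-momentum, so it is annihilated by $X$. Since $z$ and the components of $zv$ are linearly independent, there are test functions $\eta_i$ with $\int\eta_iz=0$ and $\int\eta_izv=e_i$. Integrating against $\eta_i(p_1)$ shows that each $e_i\times\nabla z$ is bounded. Thus $z$ is Lipschitz, and so $z=1$.

It follows that $u$ is finite and $\Delta u=0$ almost everywhere. Apply Eq.~(\ref{vote}) to $G=\{|u|\le A\}\cap B_r$, with $A$ large. It gives $|u|\le3A$ almost everywhere on $B_r$. By Eq.~(\ref{poinc}), $u$ is an invariant. It is admissible, since otherwise some set $\{u\le A\}$ has infinite volume. This proves the claim.

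A $\kappa$-distribution has finite energy exactly when $\kappa<1/4$. We have therefore obtained our first result.

\medskip
\noindent{\bf (A)} \emph{If $\kappa<1/4$, every sequence in ${\cal C}_M$ with $D_r\to0$ for all finite $r$ has a subsequence converging in $L^1$ to a $\kappa$-distribution. If $\kappa\ge1/4$, then $\inf_{{\cal C}_M}D>0$.}
\medskip

From now on $\kappa<1/4$. Applied to the $\kappa$-distributions themselves, (A) shows that ${\cal L}=\{\ell:\chi(\ell)\in{\cal C}_M\}$ is a compact set of admissible invariants.

For $F=\chi(\ell)$ with $\ell$ admissible, the relative entropy is
\begin{equation}
H(f|F)=\int h\,d^3p=S(F)-S(f)+\int\ell\,(f-F),\qquad h=\int_F^f(\ln_\kappa x+\ell)\,dx.
\end{equation}
Its density satisfies $0\le h\le(f-F)(\ell-u)$. The derivative of $\ln_\kappa x$ is at least $x^{-1-\kappa}/2$, and $F^{-\kappa}\ge cE$. Hence $h\ge cE\min(|f-F|^2/F,|f-F|)$, and
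\begin{equation}
\int E\,|f-F|\le C\big(H+\sqrt H\big), \label{pinsker}
\end{equation}
uniformly for $\ell$ in compact admissible sets. For a second $\kappa$-distribution $\tilde F=\chi(\tilde\ell)$ we have the identity
\begin{equation}
H(f|F)=H(f|\tilde F)-H(F|\tilde F)+\int(\ell-\tilde\ell)(f-F). \label{three}
\end{equation}

Every $f\in{\cal C}_M$ has the same particle number and four-momentum as exactly one $\kappa$-distribution $F_f$. To find it we minimize
\[
{\cal Z}(\ell)=\int\Big(\ell f+\int_\ell^\infty\chi(x)\,dx\Big)d^3p.
\]
This function is lower semicontinuous, and it is finite exactly on the open set of admissible $\ell$. Young's inequality gives ${\cal Z}(\ell)\ge S(g)+\int\ell(f-g)$ for $0\le g\le2f$. The choice $g=f(1-{\rm sign}\,\ell)$ yields ${\cal Z}(\ell)\ge\int|\ell|f-C$. Thus a minimum exists, and its stationarity equations are the required equalities of moments. Uniqueness follows from Eq.~(\ref{three}), which also gives
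\begin{equation}
S(F_f)-S(f)=H(f|F_f)\le H(f|\tilde F)\qquad\text{for every }\tilde F. \label{best}
\end{equation}
Since $S(F_f)\ge S(f)$, Eq.~(\ref{holder}) places all these $F_f$ in a fixed class ${\cal C}_{M'}$. Their invariants therefore lie in a compact admissible set.

\section{Power-Law Tails}

In the tail $f\otimes f_1$ is of the order of $\min(f,f_1)$, which is much larger than $ff_1$. A departure from equilibrium at energy $r$ thus produces entropy at a rate of order $r^{7-1/\kappa}$, which grows with $r$ if $\kappa>1/7$. We turn this observation into a proof by an iteration over scales in the manner of Campanato \cite{Campanato}. Exceptional points are controlled by a voting argument of the kind used in linearity testing \cite{BLR}.

Let $r_j=(9/8)^j$, and let $n$ be one of the $r_j$ or $\infty$. In this section and the next we abbreviate $d=D_n(f)$ and $\theta=7-1/\kappa$. The misfit between $u$ and an invariant is
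\begin{equation}
\mu_r(\ell)=r^{-3}\int_{B_r}\min\big(|u-\ell|^2/r^2,1\big)\,d^3p.
\end{equation}

Suppose that $r\ge1$, $\|\ell\|_r\le A$ and $\mu_r(\ell)\le\delta_0/36$. Let $r\le\hat r\le\min(9r/8,n)$. We claim that there is an invariant $\hat\ell$ with
\begin{equation}
\mu_{\hat r}(\hat\ell)\le C_A\,d\,r^{-\theta},\qquad\|\hat\ell-\ell\|_r^2\le C_A\big(\mu_r(\ell)+d\,r^{-\theta}\big). \label{step}
\end{equation}
The old misfit does not appear in the first bound, and this prevents the accumulation of errors.

Put $w=(u-\ell)/r$ and $G=\{|w|\le1/6\}\cap B_r$. Then $|B_r\setminus G|\le\delta_0r^3$. Suppose that $p\in B_{\hat r}$ has $|w(p)|>1$ and that the other three momenta lie in $G$. Then $|U-U'|\ge r/2$ and $U'\le C_Ar$. By Eqs.~(\ref{Jlow}) and (\ref{vote}),
\begin{equation}
\big|\{|w|>1\}\cap B_{\hat r}\big|\le C_A\,d\,r^{3-\theta}. \label{bad}
\end{equation}
Let $\tilde w$ equal zero on this set and $w$ on the rest of $B_{\hat r}$. The collisions in $\Gamma_{\hat r}$ which meet the set (\ref{bad}) have measure at most $C_Ad\,r^{6-\theta}$, and on them $|\Delta\tilde w|\le4$. On the others, Eq.~(\ref{Jlow}) gives $|\Delta\tilde w|^2\le C_Ar^{1/\kappa-1}J$. Hence $\int_{\Gamma_{\hat r}}|\Delta\tilde w|^2d\Gamma\le C_Ad\,r^{6-\theta}$. By Eq.~(\ref{poinc}), some invariant $\ell^\sharp$ satisfies $\int_{B_{\hat r}}|\tilde w-\ell^\sharp|^2\le C_Ad\,r^{3-\theta}$. The choice $\hat\ell=\ell+r\ell^\sharp$ gives both bounds in Eq.~(\ref{step}).

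Now let $1/7<\kappa<1/4$, so that $\theta>0$. Fix a compact admissible neighbourhood ${\cal L}'$ of ${\cal L}$, and let $A=1+\max_{{\cal L}'}\|\ell\|_1$. By (A), for every $\delta>0$ there are $d_0>0$ and $n_0$ with the following property. If $f\in{\cal C}_M$, $n\ge n_0$ and $d\le d_0$, then $\mu_1(\ell)\le\delta$ for some $\ell\in{\cal L}$. For small $\delta$ and $d_0$, Eq.~(\ref{step}) with $r=\hat r=1$ gives $\ell_0\in{\cal L}'$ with $\mu_1(\ell_0)\le Cd$. Repeated use of Eq.~(\ref{step}) then gives invariants $\ell_j$, for all $r_j\le n$, such that
\begin{equation}
\mu_{r_j}(\ell_j)\le Cd\,r_j^{-\theta},\qquad\|\ell_j-\ell_{j-1}\|_{r_{j-1}}\le C\sqrt d\;r_j^{-\theta/2},\qquad\|\ell_j-\ell_0\|_{r_j}\le C\sqrt d. \label{chain}
\end{equation}
The last bound follows by summing the second, because $\|\ell\|_r$ does not increase with $r$. For small $d_0$ the first and last bounds keep the hypotheses of Eq.~(\ref{step}) valid at every step.

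Take $n=\infty$ and denote by $a_j,b_j$ the coefficients of $\ell_j$. By Eq.~(\ref{chain}), $a_j/r_j\to0$ and $b_j$ converges. Its limit $b$ lies within $C\sqrt d$ of $b_0$, so it is future timelike for small $d_0$. For every $\epsilon>0$ and large $j$, the part of $B_{r_j}$ where $|u-b_\nu p^\nu|>\epsilon r_j$ has volume at most $C_\epsilon r_j^{3-\theta}$. Summing over the shells $B_{r_j}\setminus B_{r_{j-1}}$, we obtain the second result.

\medskip
\noindent{\bf (B)} \emph{Let $1/7<\kappa<1/4$. There is $d_0>0$ such that every $f\in{\cal C}_M$ with $D(f)\le d_0$ has the tail}
\begin{equation}
f\sim(2\kappa\,b_\nu p^\nu)^{-1/\kappa} \label{tail}
\end{equation}
\emph{for some future timelike $b$. Precisely, for every $\epsilon>0$, the fraction of $B_r$ on which the ratio of the two sides differs from one by more than $\epsilon$ is $O(r^{1/\kappa-7})$ as $r\to\infty$.}
\medskip

The value $1/7$ is optimal. For $\kappa\le1/7$ take $f=\chi(E^{1+\epsilon})$ with $0<\epsilon<1$. These functions lie in a fixed ${\cal C}_M$ and have the wrong exponent $(1+\epsilon)/\kappa$. With $\Sigma=E+E_1$, both $U$ and $U'$ lie between $2^{-\epsilon}\Sigma^{1+\epsilon}$ and $\Sigma^{1+\epsilon}$. Therefore $J\le C\epsilon^2\Sigma^{-6-6\epsilon}$, and $D(f)\le C\epsilon$ is arbitrarily small.

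\section{Entropy Production}

Let $1/6\le\kappa<1/4$, $f\in{\cal C}_M$, $n\ge n_0$ and $d\le d_0$. We may still increase $n_0$ and decrease $d_0$. Let $\ell=\ell_0\in{\cal L}'$ be the invariant constructed above, and let $h$ be the density of the entropy of $f$ relative to $\chi(\ell)$. We prove that
\begin{equation}
\int_{B_n}h\,d^3p\le C\,D_n(f), \label{key}
\end{equation}
with $C$ independent of $n$.

Choose $C_0$, $\gamma>0$ and a radius $R_0\ge12$ among the $r_j$, uniformly on ${\cal L}'$, such that
\[
|\ell|+1\le C_0\ \text{ on }B_1,\qquad\ell\ge\gamma E\ \text{ for }E\ge R_0/3,\qquad\gamma R_0\ge4C_0.
\]
We take $n_0\ge R_0$. Call $p\in B_n$ \emph{overpopulated} if $|p|<R_0$ and $u<\ell-6$, or if $|p|\ge R_0$ and $u<\gamma E/4$.

At all other points $f\le CE^{-1/\kappa}$, so that $h\le CE^{1-1/\kappa}$. At these points the convexity of $\chi$ also gives $h\le CE^{-1-1/\kappa}|u-\ell|^2$. By Eq.~(\ref{chain}), $\mu_{r_j}(\ell)\le Cd$. Their total contribution is therefore at most
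\[
C\sum_{r_j\le n}r_j^{4-1/\kappa}\mu_{r_j}(\ell)\le Cd.
\]

At an overpopulated point $h\le f(\ell-u)$. It thus suffices to find, for each such $p$, a set of collisions in $\Gamma_n$ of $\Gamma^p$-measure at least $c$ on which
\begin{equation}
\Phi\ge cf,\qquad\Phi'\le(1-c)\Phi,\qquad U'-U\ge c(\ell-u). \label{goal}
\end{equation}
Indeed these give $h(p)\le C\int_{\Gamma_n}J\,d\Gamma^p$, and integration over $p$ completes Eq.~(\ref{key}).

Suppose first that $|p|<R_0$. The set $G=\{|u-\ell|\le1\}\cap B_{R_0}$ misses a volume at most $Cd$ of the ball, so Eq.~(\ref{vote}) applies. When the other three momenta lie in $G$, both $u_1$ and $U'$ are bounded, and $U'-U\ge\ell-u-3\ge\max\big(3,(\ell-u)/2\big)$. This gives Eq.~(\ref{goal}).

Suppose next that $|p|\ge R_0$. We use slow partners $p_1\in B_1$ with $|u(p_1)-\ell(p_1)|\le1$, and angles with $|\cos\vartheta|\le1/3$. By Eq.~(\ref{moller}) these collisions have measure at least $c-Cd$. By Eq.~(\ref{boost}) both outgoing energies lie in $[E/3,3E/4]$. We discard the collisions with an outgoing momentum in
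\[
\Omega=\{p':\ E/3\le E'\le3E/4,\quad u(p')<3\gamma E'/4\}.
\]
On $\Omega$ we have $\ell(p')-u(p')\ge\gamma E/12$. Let $r_j$ be the first radius not smaller than $|p|$. For small $d_0$, Eq.~(\ref{chain}) gives $|\ell_j-\ell|\le\gamma E/24$ on $B_{r_j}$, and hence $|\Omega|\le Cd\,E^{1/\kappa-4}$. On $\Omega$ we also have $E'|p-p'|\ge E^2/12$. By Eq.~(\ref{carl}), the discarded collisions have measure at most
\begin{equation}
Cd\,E^{1/\kappa-6}\le Cd.
\end{equation}
This is the only place where $\kappa\ge1/6$ is used.

For small $d_0$ a set of measure at least $c$ remains. On it $|u_1|\le C_0$, $U'\ge3\gamma E/4$ and $U\le u+C_0\le\gamma E/2$. The first two bounds of Eq.~(\ref{goal}) follow. The third follows from $U'-U\ge\gamma E/2-u\ge\gamma E/4$ and $\ell\le CE$. Eq.~(\ref{key}) is proved.

For $n=\infty$, Eqs.~(\ref{key}) and (\ref{best}) bound the entropy deficit by $CD(f)$ when $D(f)\le d_0$. When $D(f)>d_0$ the same bound holds, because the deficit is bounded on ${\cal C}_M$.

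Below $1/6$ the inequality fails. The counterexample is a dense beam, surrounded by a dilute halo which receives the products of its collisions. Let $\kappa<1/6$, $0<\epsilon<1/2$ and $L\ge2$, and let $R$ be large. The beam $Y$ is the ball of volume $1/R$ centred at $Re_3$. It is contained in
\[
Z=\{\epsilon R\le E\le2R,\quad E-p\cdot e_3\le3L\},\qquad|Z|\le CLR^2.
\]
Put $u=0$ on $Y$, $u=\epsilon R$ on $Z\setminus Y$, and $u=E$ elsewhere. As $R\to\infty$ the energy in $Y$ tends to one. The energy in $Z\setminus Y$ and the number of particles in $Z$ tend to zero. Since $\chi(E)\le f\le1$, for large $R$ these states lie in a class ${\cal C}_M$ independent of $\epsilon$ and $L$.

By symmetry, $D\le C\int_{U<U'}\chi(U)(U'-U)\,d\Gamma$. Since $0\le u\le E$, we have $U'-U\le(E-u)+(E_1-u_1)\le4R$. Only collisions with an incoming momentum in $Z$ contribute. Up to exchange of the incoming particles, there are three cases.

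(a) $p\in Z\setminus Y$. Here $\int\chi(\epsilon R+u_1)\,d^3p_1\le C_{\epsilon,L}R^{3-1/\kappa}$. The contribution is at most $C_{\epsilon,L}R^{6-1/\kappa}$, which tends to zero.

(b) $p\in Y$ and $E_1>L$. Here $\chi(U)=f_1$. The contribution is at most $CR|Y|\int_{E>L}f\le CL^{3-1/\kappa}+o(1)$.

(c) $p\in Y$ and $E_1\le L$. The invariant $E-p\cdot e_3$ is positive, and its sum over the pair is at most $1+2L$. Each outgoing momentum thus lies in $Z$ or has energy below $\epsilon R$. Hence $U'\le2\epsilon R$, and the contribution is at most $C\epsilon$.

Letting $\epsilon\to0$, $L\to\infty$ and $R\to\infty$ fast enough, we obtain a sequence with $D(f)\to0$. Along it $\int_YEf\to1$. On the other hand $\int_YEF_f\to0$, because the invariants of $F_f$ stay in a compact admissible set. By Eq.~(\ref{pinsker}), the entropy deficit stays away from zero. We have reached the third result.

\medskip
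\noindent{\bf (C)} \emph{If $1/6\le\kappa<1/4$, for every $M$ there is $\lambda>0$ such that}
\begin{equation}
D(f)\ge\lambda\,\big[S(F_f)-S(f)\big]\qquad\text{\emph{for all }}f\in{\cal C}_M. \label{cerc}
\end{equation}
\emph{If $0<\kappa<1/6$ and $M$ is large enough, there is no such $\lambda$.}

\section{Relaxation to Equilibrium}

Let $\kappa<1/4$ and $f_0\in{\cal C}_M$. By a \emph{solution} we mean a nonnegative $f\in C([0,\infty);L^1)$ such that, for almost every $p$, the gain and loss terms are locally integrable in time and $f(t,p)=f_0(p)+\int_0^tQ(f)$. We construct one using the renormalization of DiPerna and Lions \cite{DL}. Since $\otimes$ is not bilinear, the approximations have to converge strongly.

For $n$ among the $r_j$, keep only the collisions in $\Gamma_n$. Take the initial value $\min(f_0,n)+e^{-E}/n$ on $B_n$ and zero outside. Its particle number, four-momentum and entropy converge to those of $f_0$. The truncated operator is locally Lipschitz on the functions of $L^\infty(B_n)$ bounded away from zero. By Eq.~(\ref{prod}), the supremum grows at most exponentially and the infimum stays positive. Thus there is a global solution $f_n$. It conserves particle number and four-momentum, and satisfies $dS(f_n)/dt=D_n(f_n)$. By Eq.~(\ref{holder}), for large $n$,
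\begin{equation}
f_n(t)\in{\cal C}_{M'}\ \text{ for all }t,\qquad\int_0^\infty D_n(f_n)\,dt\le C, \label{apriori}
\end{equation}
where $M'$ depends only on $M$ and $\kappa$. Below we use the previous sections with $M'$ in place of $M$.

Fix $r$ and $T$. By Eq.~(\ref{prod}), $\Phi_n/(1+f_n(p))\le C(1+f_n(p))f_n(p_1)$. This family is uniformly integrable and tight for $dt\,d\Gamma$ on $[0,T]\times\{p\in B_r\}$. By Eqs.~(\ref{gain}) and (\ref{apriori}), so is $1_{\Gamma_n}\Phi_n'/(1+f_n(p))$. Hence $\partial_t\ln(1+f_n)$ is uniformly integrable on $[0,T]\times B_r$, and the bounds are invariant under time translations.

There are two consequences. First, the $f_n$ are uniformly equicontinuous from $[0,\infty)$ to $L^1$. Second, the set $V_n=\{p\in B_r:\sup_{t\le T}f_n\le A\}$ satisfies $|B_r\setminus V_n|\le C_{r,T}/\ln A$.

Write the equation as $\partial_tf_n=Q_n^+(t,p)-Q_n^-(t,p,f_n)$, where
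\[
Q_n^-(t,p,x)=\int_{\Gamma_n}\sigma\;x\otimes f_n(t,p_1)\,d\Gamma^p
\]
increases with $x$. On $V_n\cap V_k$ this monotonicity gives
\begin{equation}
\sup_{t\le T}|f_n-f_k|\le|f_n(0)-f_k(0)|+\int_0^T\Big(|Q_n^+-Q_k^+|+\sup_{x\le A}|Q_n^--Q_k^-|\Big)dt. \label{cauchy}
\end{equation}
By continuity of $\otimes$ and Eq.~(\ref{prod}), the maps $(t,x)\mapsto x\otimes f_n(t)\in L^1$ are equicontinuous. So are the maps $t\mapsto\min(\Phi_n(t),K)\in L^1_{\rm loc}$. Along a diagonal subsequence they therefore converge weakly, for all $t$, all $x$ and all integers $K$.

It follows that $Q_n^-(t,p,x)$ converges, boundedly and uniformly in $x\le A$. The restriction to $\Gamma_n$ is negligible by tightness. On $[0,T]\times V_n$, uniform integrability and tightness allow us to replace $Q_n^+$ by $\int_{\Gamma_K}\sigma\min(\Phi_n',K)\,d\Gamma^p$. The error in $L^1$ tends to zero as $K\to\infty$, uniformly in $n\ge K$. For fixed $K$ this expression converges in $L^1$, by compactness of the operator (\ref{T}).

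The integral of Eq.~(\ref{cauchy}) over $V_n\cap V_k$ thus tends to zero. Letting $A$ and $r$ grow, we find $f_n\to f$ in $C([0,T];L^1)$. Vitali's theorem now gives
\[
\ln(1+f(t))=\ln(1+f_0)+\int_0^t\frac{Q(f)}{1+f},
\]
with the gain and loss parts separately locally integrable. For almost every $p$ the function $f(\cdot,p)$ is therefore locally bounded and absolutely continuous, and $f$ is a solution. It conserves the particle number. By Fatou's lemma its energy is at most the initial one, $f(t)\in{\cal C}_{M'}$, and $\int_0^\infty D(f)\,dt\le C$.

Given $t_k\to\infty$, we can choose $t_k'$ with $t_k'-t_k\to0$ and $D(f(t_k'))\to0$. By (A) and uniform continuity, a subsequence of $f(t_k)$ converges to a $\kappa$-distribution. Moreover the times at which $D(f(t))>d_0$ have total measure at most $C/d_0$. If $\kappa>1/7$, (B) applies at all the other times.

Finally let $\kappa\ge1/6$, $F=F_{f_0}$ and $H_n(t)=H(f_n(t)|F)$. The conservation laws give $\dot H_n=-D_n(f_n)$. When $D_n(f_n)\le d_0$, we use Eq.~(\ref{three}), taking for $\tilde F$ the distribution of Eq.~(\ref{key}). The exterior of $B_n$ contributes $O(n^{4-1/\kappa})$ to $H(f_n|\tilde F)$, and the moments of $f_n-F$ tend to zero. Therefore
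\[
H_n\le CD_n(f_n)+\epsilon_n,
\]
with $\epsilon_n\to0$ independent of $t$. When $D_n(f_n)>d_0$ the same bound follows from $H_n\le H_n(0)\le C$. Hence $H_n(t)\le e^{-\lambda t}H_n(0)+\epsilon_n$ with $\lambda=1/C$. Fatou's lemma completes the proof of the last result.

\medskip
\noindent{\bf (D)} \emph{Let $0<\kappa<1/4$ and $f_0\in{\cal C}_M$. Eq.~(\ref{kin}) has a global solution which conserves the particle number and whose energy does not exceed the initial one. Its $L^1$ distance from the $\kappa$-distributions with the same two properties tends to zero. If $\kappa>1/7$, it has a tail (\ref{tail}), with $b$ depending on $t$, at all times outside a set of measure at most $C$. If $\kappa\ge1/6$, there is $\lambda=\lambda(\kappa,\sigma_0,\sigma_1,M)>0$ such that}
\begin{equation}
H(f(t)|F_{f_0})\le e^{-\lambda t}H(f_0|F_{f_0}),\qquad\int E\,|f(t)-F_{f_0}|\,d^3p\le Ce^{-\lambda t/2}. \label{exp}
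\end{equation}

\section{Conclusions}

The $\kappa$-distribution, obtained in ref.~\cite{Source} from detailed balance, is produced by the collisions themselves. For $1/6\le\kappa<1/4$, even a gas initially confined to bounded energies acquires a tail extending to infinite energy within a finite time. It relaxes exponentially to the $\kappa$-distribution fixed by its initial particle number and four-momentum.

The number of particles per unit energy behaves as $E^2f\propto E^{2-1/\kappa}$. The interval $1/6\le\kappa<1/4$ thus corresponds to spectral indices in $(2,4]$, and the cosmic ray indices $2.7$--$3.1$ give $\kappa\approx0.20$--$0.21$. The values $0.32$--$0.37$ quoted in ref.~\cite{Source} are the reciprocals of these indices and refer to the flux. By (A), they would allow no equilibrium of finite energy if used in Eq.~(\ref{kin}).

The results have some limits. We have taken the closure (\ref{closure}) as given, and do not claim that relativity imposes it. The constants $d_0$ and $\lambda$ rest on a compactness argument and are not explicit. For $\kappa<1/6$ we have proved attraction to the set of $\kappa$-distributions, without selecting one of them. We have not proved uniqueness of the solution, nor exact conservation of its four-momentum at finite times. For $\kappa\ge1/6$, however, any defect decays exponentially by Eq.~(\ref{exp}). In this range Eq.~(\ref{cerc}) also yields Eq.~(\ref{exp}) for every solution which obeys the conservation laws and the H-theorem $S(f(t_2))-S(f(t_1))\ge\int_{t_1}^{t_2}D\,dt$, however it is constructed.

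\end{document}
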